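\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\renewcommand{\O}{{\mathcal O}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Consistency of Lipschitz learning by steepest ascent]{A short proof of the consistency of Lipschitz learning by steepest ascent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Calder's theorem that Lipschitz learning, with standard or self-tuning weights, converges to the viscosity solution of an $\infty$-Laplace type equation when the labels are fixed and the unlabeled data fill the torus. The proof needs neither an expansion of the graph $\infty$-Laplacian nor estimates on graph distances. It follows one ascending path in the graph, passes to a limiting curve, and reads off the viscosity inequality from that curve. Since only the leading order of the weights enters, the hypotheses on the bandwidth, the kernel and the density estimator can all be weakened. A proof of uniqueness for the limiting equation is included.
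\end{abstract}

\maketitle

\section{Introduction}

Graph-based semi-supervised learning predicts labels on a large data set from a few labeled examples, using a graph that records which data points are similar. When labels are scarce, one wants a method whose output remains meaningful as more and more unlabeled points are added. Lipschitz learning \cite{LB,KRSS} is such a method. Given symmetric weights $w(x,y)\geq 0$, it extends the labels so that the largest of the numbers $w(x,y)|u(x)-u(y)|$ is as small as possible, then the second largest, and so on. At each unlabeled vertex $x$, the resulting function solves the graph $\infty$-Laplace equation
\begin{equation}\label{eq:intro}
\max_{y}w(x,y)(u(y)-u(x))+\min_{y}w(x,y)(u(y)-u(x))=0.
\end{equation}

El Alaoui et al.\ \cite{ACRWJ} predicted that this method has a well-posed continuum limit which ignores the distribution of the data. Calder \cite{Calder} proved this for kernel weights, and showed that self-tuning weights add a density-dependent drift to the limiting equation. His proof, like Oberman's for grids \cite{Oberman}, rests on pointwise consistency. The graph operator is approximated by a nonlocal one, and the maximum and minimum in that operator are expanded to second order in the bandwidth. The discrete Lipschitz estimate is taken from the theory of minimal extensions on graphs, and uniqueness of the limit from \cite{Jensen,Juutinen}.

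A second approach goes through graph distances. Le Gruyer \cite{LeGruyer} obtained absolutely minimizing Lipschitz extensions as limits of extensions on networks whose path metrics converge. Bungert, Calder and Roith \cite{BCR} proved convergence rates for nonincreasing kernels, on much sparser graphs than those in \cite{Calder}. They estimate graph distances, establish comparison with graph cones, and perturb a nonlocal equation at an intermediate scale. Self-tuning weights are discussed there as an expected extension. Roith and Bungert \cite{RB} proved $\Gamma$-convergence of the discrete Lipschitz constant, which does not by itself single out the limit of the solutions of \eqref{eq:intro}.

In this paper we prove both main theorems of \cite{Calder} by a more direct route. Equation \eqref{eq:intro} says that if we can walk up to an unlabeled vertex with slope $\lambda$, then we can continue upward with slope at least $\lambda$. So every ascending edge extends to a path that is at least as steep and ends at a label. This fact gives the Lipschitz estimate at once. It also identifies the limit. Where a test function touches the limit from above, we find one steep edge, extend it, and let the path converge to a curve. The test function must grow along this curve, and a few lines of calculus turn that growth into the viscosity inequality.

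Paths of nondecreasing slope are a familiar tool for \eqref{eq:intro}; see \cite{LLPSU,PSSW,ASfd,KRSS}. The idea of extracting a differential equation from a curve of maximal growth comes from the calculus of variations in $L^\infty$; see \cite{Crandall,CWY}. Our contribution is to put these two ideas in place of the consistency analysis. We also prove uniqueness for the limiting equation, by adapting the argument of Armstrong and Smart \cite{AS}. Thus no result about the discrete or continuum $\infty$-Laplacian is assumed.

\section{Main results}\label{sec:main}

We use the setting of \cite{Calder}. Let $\T^d=\R^d/\Z^d$, with distance $|x-y|$. Fix a nonempty finite set $\O\subset\T^d$ and labels $g:\O\to\R$. The vertex set is $\X_n=X_n\cup\O$, where $X_n\subset \T^d$ has $n$ points, and its resolution is
\[r_n=\max_{x\in\T^d}\dist(x,\X_n).\]
The kernel $\Phi:[0,\infty)\to[0,\infty)$ is continuous, with $\Phi\geq1$ on $[0,1]$ and $\Phi=0$ on $[2,\infty)$. It need not be monotone. For a bandwidth $h_n>0$ and an exponent $\alpha\in\R$, the degrees and weights are
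\[d_n(x)=\frac{1}{nh_n^d}\sum_{y\in\X_n}\Phi\Big(\frac{|x-y|}{h_n}\Big),\qquad
w_n(x,y)=d_n(x)^\alpha d_n(y)^\alpha\,\Phi\Big(\frac{|x-y|}{h_n}\Big).\]
Let $L_nu(x)$ be the left side of \eqref{eq:intro} with $w=w_n$ and $y$ ranging over $\X_n$. Throughout, $u_n:\X_n\to\R$ is any solution of
\begin{equation}\label{eq:discrete}
L_nu_n=0\ \text{ in }\X_n\setminus\O,\qquad u_n=g\ \text{ on }\O.
\end{equation}
We say that $u_n\to u$ uniformly if $\max_{\X_n}|u_n-u|\to0$. When $u$ is continuous and $r_n\to0$, this is the same as uniform convergence on $\T^d$ of the nearest-vertex extensions of $u_n$. For $\nabla u\neq0$ we write $\Delta_\infty u=|\nabla u|^{-2}\,\nabla u\cdot\nabla^2u\,\nabla u$. Viscosity solutions are defined in Section \ref{sec:proof}.

The first result concerns standard weights.

\begin{theorem}\label{thm:one}
Let $\alpha=0$, and assume $h_n\to0$ and $r_n/h_n\to0$. Then the problem
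\[\Delta_\infty u=0\ \text{ in }\T^d\setminus\O,\qquad u=g\ \text{ on }\O\]
has exactly one viscosity solution $u$. It is Lipschitz, and $u_n\to u$ uniformly.
\end{theorem}

The second concerns self-tuning weights.

\begin{theorem}\label{thm:two}
Let $\alpha\neq0$, and assume $h_n\to0$ and $r_n/h_n\to0$. Assume also that $R_n:=\max_{\X_n}|d_n-f|\to0$ for a positive function $f\in C^1(\T^d)$. Then the problem
\[\Delta_\infty u+2\alpha\nabla\log f\cdot\nabla u=0\ \text{ in }\T^d\setminus\O,\qquad u=g\ \text{ on }\O\]
has exactly one viscosity solution $u$. It is Lipschitz, and $u_n\to u$ uniformly.
\end{theorem}

\begin{remark}
In \cite{Calder} these conclusions are proved when $\Phi$ and $f$ are $C^2$, $r_n^2/h_n^3\to0$ and $R_n/h_n\to0$. Positivity of $f$ is implicit there, since the equation contains $\log f$. Those hypotheses imply ours. For $\alpha=0$ and nonincreasing kernels, convergence under the condition $r_n/h_n\to0$ is known from \cite{BCR}.
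\end{remark}

\begin{remark}
The Lipschitz learning solution satisfies \eqref{eq:discrete}. Indeed, if $L_nu(x)\neq0$ at an unlabeled vertex, then a small change of $u(x)$ lowers $\max_yw_n(x,y)|u(y)-u(x)|$ and affects only the edges at $x$. Solvability of \eqref{eq:discrete} can also be seen directly. The map that adds $L_nu/\max w_n$ to $u$ at the unlabeled vertices preserves the bounds $\min g\leq u\leq\max g$, so it has a fixed point by Brouwer's theorem.
\end{remark}

\subsection{Outline}
Section \ref{sec:paths} constructs ascending paths and deduces the Lipschitz estimate. Section \ref{sec:curves} contains the calculus lemma that replaces pointwise consistency. The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:conc} has closing comments. Uniqueness is proved in Appendix \ref{app:unique}.

\section{Ascending paths}\label{sec:paths}

We treat both theorems together by setting $a=f^{2\alpha}$, with $a\equiv1$ when $\alpha=0$. Let
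\[\kappa=\max_{s\geq0}s\Phi(s)=s_0\Phi(s_0)>0,\qquad W_n=\frac{w_n}{\kappa h_n}.\]
Only pairs with $|x-y|<2h_n$ have positive weight, so the hypotheses give
\begin{equation}\label{eq:W}
W_n(x,y)=\frac{a(x)+o(1)}{\kappa h_n}\,\Phi\Big(\frac{|x-y|}{h_n}\Big),
\end{equation}
where the term $o(1)$ is bounded in absolute value by some $\eps_n\to0$ independent of $x,y\in\X_n$. From now on $n$ is so large that $\eps_n\leq\frac12\min a$ and $r_n\leq h_n/4$. The \emph{slope} from $x$ to $y$ is
\[S_n(x,y)=W_n(x,y)(u_n(y)-u_n(x))=-S_n(y,x).\]

\begin{lemma}\label{lem:path}
If $S_n(z_0,z_1)\geq\lambda>0$, then $z_0,z_1$ extends to a sequence of vertices $z_0,\dots,z_m$, with $m\geq1$ and $z_m\in\O$, such that for $0\leq k<m$ we have $0<|z_{k+1}-z_k|\leq2h_n$ and
\begin{equation}\label{eq:step}
\lambda|z_{k+1}-z_k|\leq(a(z_k)+\eps_n)\big(u_n(z_{k+1})-u_n(z_k)\big).
\end{equation}
\end{lemma}
\begin{proof}
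Suppose $S_n(z_{k-1},z_k)\geq\lambda$ and $z_k\notin\O$. Then $\min_yS_n(z_k,y)\leq-\lambda$, so \eqref{eq:discrete} provides a vertex $z_{k+1}$ with $S_n(z_k,z_{k+1})\geq\lambda$. Since $u_n$ increases strictly at each step, no vertex repeats, and the process ends in $\O$. Each step has positive weight, hence length at most $2h_n$. Finally, \eqref{eq:W} and the definition of $\kappa$ give $W_n(x,y)|x-y|\leq a(x)+\eps_n$, and \eqref{eq:step} follows.
\end{proof}

\begin{lemma}\label{lem:lip}
There is a constant $K$, independent of $n$, such that
\[|u_n(x)-u_n(y)|\leq K(|x-y|+h_n)\quad\text{for all }x,y\in\X_n.\]
\end{lemma}
\begin{proof}
Suppose $\lambda=S_n(x,y)>0$. Apply Lemma \ref{lem:path} to $u_n$ and the pair $(x,y)$, and to $-u_n$ and the pair $(y,x)$. Together the two paths form a strictly ascending path from a point $o\in\O$ to a different point $o'\in\O$. Summing the inequalities \eqref{eq:step} along it gives
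\[\lambda|o'-o|\leq2(\max a)\,(g(o')-g(o)).\]
Hence every slope is at most $2(\max a)\Lip(g)$. For $|x-y|\leq h_n$ we have $W_n(x,y)\geq\min a/(2\kappa h_n)$, and so $|u_n(x)-u_n(y)|\leq Ch_n$ with $C$ independent of $n$.

For general $x\neq y$, cut a shortest segment from $x$ to $y$ into $\lceil2|x-y|/h_n\rceil$ equal pieces and move each cut point to a nearest vertex. Consecutive vertices are at most $h_n/2+2r_n\leq h_n$ apart, and the estimate follows by summation.
\end{proof}

\section{Consistency along curves}\label{sec:curves}

Where $\nabla\phi\neq0$, the operator in both theorems can be written as
\begin{equation}\label{eq:A}
\A\phi:=\Delta_\infty\phi+\nabla\log a\cdot\nabla\phi=\nabla\phi\cdot\nabla\log\big(a|\nabla\phi|\big).
\end{equation}
So its sign tells us whether the weighted slope $a|\nabla\phi|$ increases in the uphill direction. A single curve is enough to detect this.

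\begin{lemma}\label{lem:curve}
Let $\phi$ be $C^2$ near $x_0$, with $p=\nabla\phi(x_0)\neq0$, and put $\lambda=a(x_0)|p|$. Suppose a Lipschitz curve $\gamma$ with $\gamma(0)=x_0$ satisfies, for small $t\geq0$,
\[\lambda|\gamma'(t)|\leq a(\gamma(t))\ \text{ a.e.}\qquad\text{and}\qquad\phi(\gamma(t))\geq\phi(x_0)+t.\]
Then $\A\phi(x_0)\geq0$.
\end{lemma}
\begin{proof}
Let $q$ be a limit point of $(\gamma(t)-x_0)/t$ as $t\downarrow0$. The two hypotheses give $|q|\leq1/|p|$ and $p\cdot q\geq1$. By the equality case of the Cauchy--Schwarz inequality, $q=p/|p|^2$. Thus $\gamma(t)=x_0+tp/|p|^2+o(t)$.

The function $H=a|\nabla\phi|$ is $C^1$ near $x_0$, and $H(x_0)=\lambda$. Using both hypotheses again, we obtain
\[t\leq\phi(\gamma(t))-\phi(x_0)\leq\frac1\lambda\int_0^tH(\gamma(s))\,ds=t+\frac{p\cdot\nabla H(x_0)}{2\lambda|p|^2}\,t^2+o(t^2).\]
Therefore $\A\phi(x_0)=p\cdot\nabla H(x_0)/\lambda\geq0$.
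\end{proof}

\section{Proof of main results}\label{sec:proof}

We use the same notion of solution as \cite{Calder}.

\begin{definition}
A function $u\in C(\T^d)$ is a \emph{subsolution} if $\A\phi(x_0)\geq0$ whenever $x_0\notin\O$, $\phi$ is smooth near $x_0$, $\nabla\phi(x_0)\neq0$, and $u-\phi$ has a strict local maximum at $x_0$. It is a \emph{viscosity solution} if $u$ and $-u$ are subsolutions and $u=g$ on $\O$.
\end{definition}

There is at most one viscosity solution, by Theorem \ref{thm:comparison} in the appendix.

\begin{proof}[Proof of Theorems \ref{thm:one} and \ref{thm:two}]
1. The functions $x\mapsto\min_{y\in\X_n}\{u_n(y)+K|x-y|\}$ are $K$-Lipschitz on $\T^d$. By Lemma \ref{lem:lip} they differ from $u_n$ by at most $Kh_n$ on $\X_n$, so in particular they are bounded on $\O$. By the Arzel\`a--Ascoli theorem, every subsequence of $u_n$ has a further subsequence converging uniformly to a Lipschitz function $u$, and $u=g$ on $\O$.

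It suffices to show that each such limit $u$ is a subsolution. The same argument then applies to $-u_n$, so $u$ is a viscosity solution, and uniqueness forces the whole sequence to converge.

2. Let $\phi$ be smooth, and let $u-\phi$ have a strict maximum at $x_0\notin\O$ over a small closed ball $B$ centered at $x_0$. Assume $p=\nabla\phi(x_0)\neq0$ and put $\lambda=a(x_0)|p|$. Let $x_n$ maximize $u_n-\phi$ over $\X_n\cap B$. Since $r_n\to0$ and the maximum is strict, $x_n\to x_0$.

Let $y_n$ be a vertex nearest to $x_n-s_0h_np/|p|$. Since $r_n/h_n\to0$, we have $(x_n-y_n)/h_n\to s_0p/|p|$, and $y_n\in B$ for large $n$. By the choice of $x_n$ and \eqref{eq:W},
\[S_n(y_n,x_n)\geq\lambda_n:=W_n(y_n,x_n)\big(\phi(x_n)-\phi(y_n)\big)\longrightarrow\frac{a(x_0)\Phi(s_0)}{\kappa}\,s_0|p|=\lambda.\]

3. Lemma \ref{lem:path}, applied with $\lambda_n$, extends $y_n,x_n$ to a path $y_n,z_1,\dots,z_m$ with $z_1=x_n$ and $z_m\in\O$. We parametrize it by height. Let $\gamma_n$ pass through $z_k$ at time $u_n(z_k)-u_n(x_n)$, and move at constant speed along a shortest segment between consecutive vertices.

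On the segment from $z_k$ to $z_{k+1}$, inequality \eqref{eq:step} says that $\lambda_n|\gamma_n'|\leq a(z_k)+\eps_n$. Moreover, $\gamma_n(t)$ is within $2h_n$ of both endpoints, while $u_n(x_n)+t$ lies between the values of $u_n$ at these endpoints. Hence, uniformly along the curves,
\[\lambda_n|\gamma_n'(t)|\leq a(\gamma_n(t))+o(1),\qquad u(\gamma_n(t))=u(x_0)+t+o(1).\]
The speeds are bounded, and $\gamma_n$ must cover at least the distance $\dist(x_n,\O)$, which tends to $\dist(x_0,\O)>0$. So for large $n$ the curves are defined on a common interval $[0,T]$ with $T>0$. A subsequence converges uniformly there to a Lipschitz curve $\gamma$ with $\gamma(0)=x_0$. Passing to the limit, with the speed bound in integrated form, gives
\[\lambda|\gamma'(t)|\leq a(\gamma(t))\ \text{ a.e.},\qquad u(\gamma(t))=u(x_0)+t.\]
As long as $\gamma(t)\in B$, we have $\phi(\gamma(t))-\phi(x_0)\geq u(\gamma(t))-u(x_0)=t$. Lemma \ref{lem:curve} now yields $\A\phi(x_0)\geq0$, as required.
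\end{proof}

\section{Conclusions}\label{sec:conc}

We used the graph equation only to continue an ascending edge, and we used the weights only through their symmetry and \eqref{eq:W}. In particular, Theorem \ref{thm:two} holds with $d_n$ replaced by any positive estimator that converges uniformly to $f$. The second order expansion is made on the limiting curve, after $n\to\infty$, which explains why the conditions $r_n^2\ll h_n^3$ and $R_n\ll h_n$ are not needed. Like the proof in \cite{Calder}, ours relies on compactness and gives no rate. For rates when $\alpha=0$, see \cite{BCR}.

\appendix

\section{Uniqueness of viscosity solutions}\label{app:unique}

Uniqueness for equations of this type goes back to Jensen \cite{Jensen} and Juutinen \cite{Juutinen}. We give a proof for the torus and a positive coefficient $a\in C^1(\T^d)$. It is the argument of Armstrong and Smart \cite{AS}, carried out in a weighted metric. Comparison with cones is due to \cite{Jensen,CEG} (see \cite{CDP} for general distances), the treatment of the cut locus is Calabi's \cite{Calabi}, and the choice of maximum point is Le Gruyer's \cite{LeGruyer}.

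Let $\rho(x,y)$ be the infimum of $\int|\gamma'|/a(\gamma)$ over curves from $x$ to $y$. It is a length metric comparable to $|x-y|$, so by compactness any two points have a midpoint. Write $B(x,t)$ for its closed balls and set $u^t(x)=\max_{B(x,t)}u$.

We need two textbook facts \cite{doCarmo} about a smooth compact connected Riemannian manifold. Any two points are joined by a minimizing geodesic. Also, there is $i>0$ such that the distance from any point is smooth, with gradient of Riemannian length one, wherever that distance lies in $(0,i)$.

\begin{lemma}\label{lem:cone}
If $u$ is a subsolution and $B(z,2t)\cap\O=\varnothing$, then $2u^t(z)\leq u(z)+u^{2t}(z)$.
\end{lemma}
\begin{proof}
Fix $\lambda>(u^{2t}(z)-u(z))/(2t)$. It suffices to show that $u-\lambda\rho(z,\cdot)\leq u(z)$ on $B=B(z,2t)$. This inequality holds on $\Gamma=\{z\}\cup\{\rho(z,\cdot)=2t\}$. Suppose it fails elsewhere in $B$.

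Let $\psi(s)=\lambda s-\eps s^2$, and let $\tilde\rho$ be the distance defined by a smooth positive function $\tilde a$ in place of $a$. Choose first $\eps>0$ small, and then $\tilde a$ close to $a$ in $C^1$, so that $\psi(\tilde\rho(z,\cdot))$ is uniformly close to $\lambda\rho(z,\cdot)$. We can then arrange that $u-\psi(\tilde\rho(z,\cdot))$ attains its maximum over $B$ at a point $y$ of the open set $B\setminus\Gamma$, that $\psi'(\tilde\rho(z,y))>0$, and that
\[\lambda\tilde a\,|\nabla\log(a/\tilde a)|<2\eps.\]

Take $z'\neq y$ close to $y$ on a minimizing $\tilde\rho$-geodesic from $z$ to $y$, and set $\ell=\tilde\rho(z,z')+\tilde\rho(z',\cdot)$. Near $y$ the function $\ell$ is smooth and $\tilde a|\nabla\ell|=1$. Also $\ell\geq\tilde\rho(z,\cdot)$, with equality at $y$. So for $\phi=\psi(\ell)$ the function $u-\phi$ has a local maximum at $y$, and $a|\nabla\phi|=\psi'(\ell)\,a/\tilde a>0$ near $y$. By \eqref{eq:A}, at $y$ we have
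\[\A\phi=\psi''(\ell)|\nabla\ell|^2+\psi'(\ell)\nabla\ell\cdot\nabla\log(a/\tilde a)\leq\frac{-2\eps+\lambda\tilde a\,|\nabla\log(a/\tilde a)|}{\tilde a^2}<0.\]
Adding $|x-y|^4$ to $\phi$ makes the maximum strict without changing $\nabla\phi(y)$ or $\A\phi(y)$. This contradicts the subsolution property.
\end{proof}

\begin{theorem}\label{thm:comparison}
If $u$ and $v$ are subsolutions and $u+v\leq0$ on $\O$, then $u+v\leq0$ on $\T^d$. In particular, there is at most one viscosity solution.
\end{theorem}
\begin{proof}
Suppose $\max(u+v)>0$. For $t>0$ the functions $U=u^t$ and $V=v^t$ are upper semicontinuous, and $M:=\max(U+V)\geq\max(u+v)$. By continuity of $u$ and $v$, we can fix $t$ so small that $U+V<M$ at every point within $\rho$-distance $2t$ of $\O$. Among the points where $U+V=M$, let $E$ consist of those where $U$ is largest. Then $E$ is nonempty, closed and disjoint from $\O$. We show that $E$ is open, which is impossible since $\T^d$ is connected.

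Let $x\in E$ and $B=B(x,t)$. On $B$ we have
\begin{equation}\label{eq:ball}
u(x)\leq U\leq u^{2t}(x),\qquad v(x)\leq V\leq v^{2t}(x).
\end{equation}
Because midpoints exist, there are $y,y'\in B$ with $U(y)=u^{2t}(x)$ and $V(y')=v^{2t}(x)$. Lemma \ref{lem:cone} and \eqref{eq:ball} give
\[2M\leq\big(U(y)+v(x)\big)+\big(u(x)+V(y')\big)\leq(U+V)(y)+(U+V)(y')\leq2M.\]
Hence $U(y)+v(x)=(U+V)(y)=M$. By the definition of $E$, it follows that $u^{2t}(x)=U(y)\leq U(x)$. Lemma \ref{lem:cone} then gives $u^{2t}(x)\leq U(x)\leq u(x)$, so $U$ is constant on $B$ by \eqref{eq:ball}. Consequently $U+V\geq U(y)+v(x)=M$ on $B$, and $B\subset E$.

Finally, if $u_1$ and $u_2$ are viscosity solutions, apply the first statement to the pairs $(u_1,-u_2)$ and $(u_2,-u_1)$.
\end{proof}

\end{document}
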